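\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\allowdisplaybreaks
\title{Wideband and Low-SNR Capacity of\\ Energy Harvesting Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Shannon capacity of a Gaussian channel whose transmitter has a finite battery and whose receiver does not observe the energy arrivals. Existing approximations of this capacity have additive gaps of more than a bit, and so give no lower bound at low power. We determine the infinite-bandwidth capacity exactly, for every stationary ergodic arrival process and every battery size. It is the largest relative entropy rate, over online power control policies, between the noisy amplitude sequence and pure noise. We then find the exact low-SNR slope of the capacity. When the arrival process has no deterministic component, the slope is given by a power control problem with reward $\sqrt{g}$ in place of $\log(1+g)$. In general the mean amplitude is conditioned on the zero-entropy part of the process. The slope is at least half of the throughput slope for i.i.d.\ arrivals, but with memory it can be an arbitrarily small fraction of it. For block i.i.d.\ arrivals we give an explicit formula that approximates capacity at every SNR, up to universal factors in power and in rate. It shows that capacity can first fall and then rise as the coherence time grows.
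\end{abstract}

\section{Introduction}

A transmitter that lives on harvested energy cannot promise its receiver a fixed power. Its power follows a random supply, smoothed only as far as a finite battery allows, and the receiver usually cannot see that supply. The capacity of the resulting Gaussian channel is known for an infinite battery \cite{OU12}, and for i.i.d.\ arrivals with no battery \cite{OU11}. For a finite battery there are $n$-letter expressions and bounds \cite{SNO,MH,SOP}, and a computable characterization of a noiseless binary model \cite{SSP}.

The main tool for the Gaussian channel has been its relation to online power control. In that problem, power $g$ earns the reward $\frac12\log(1+g)$, and the best long-term average reward is called the throughput. For i.i.d.\ arrivals, simple policies are within a constant of the throughput \cite{DFO,SO16}, and the capacity is known within $3.85$ bits \cite{SNO}. Shaviv and \"Ozg\"ur \cite{SO17} took the first step of this kind for arrivals with memory. For block i.i.d.\ arrivals with coherence time $T$, they approximated the throughput within $0.72$ bits, and the capacity within $1.77$ bits plus the entropy rate of the arrivals. They concluded that a longer coherence time is harmful. Much subsequent work has concentrated on the power control problem \cite{ABU,YC,Wu}.

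An additive gap is informative only at high SNR. The lower bound of \cite{SNO}, for instance, is negative below $23$~dB. This leaves open the power-limited regime, which is a natural one for harvesting devices. What is the capacity there, how does it depend on the memory of the arrivals, and is throughput still the right proxy for it?

We answer these questions for arbitrary stationary ergodic arrivals. Theorem~\ref{thm:wide} identifies the infinite-bandwidth capacity as the maximal rate at which the transmitter's amplitude can be distinguished from noise. It also bounds the relative error of this expression at finite bandwidth, uniformly over all arrival processes. Theorem~\ref{thm:slope} evaluates the low-SNR limit. For i.i.d.\ or aperiodic Markov arrivals,
\[
\text{capacity}\ \sim\ \tfrac12\Big(\sup_{\text{online policies}}\E\sqrt{g_t}\Big)^2\quad\text{nats},
\]
whereas the throughput behaves like half the mean harvested energy. For a general process, the expectation is conditioned on the part of the process that has zero entropy, such as a daily cycle. To our knowledge, these are the first exact results for general arrivals with memory and a finite battery. Theorem~\ref{thm:block} treats the model of \cite{SO17} at all SNRs, and shows that the ratio of capacity to throughput can be as small as order $1/T$.

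Several ideas have precedents. Relative entropy to pure noise governs capacity per unit cost \cite{V90}. Under a peak constraint, the low-SNR capacity of a noncoherent fading channel depends on the mean and the coherence of the fading \cite{V02,SH,ZTM}. A receiver that does not know when a burst occurs pays a synchronization cost \cite{CTT}. In our problem the unknown gain is chosen causally by the transmitter, is constrained by the battery, and may depend on the message. We handle this with the I-MMSE relation \cite{GSV} and an interpolation closely related to the entropic Kneser--Poulsen theorem of Aishwarya and Li \cite{AL}.

\section{System Model}

Logarithms are natural, and $\Gamma(x)=\frac12\ln(1+x)$. We write $\phi$ for the standard Gaussian law in any dimension, and $Z,Z',Z''$ for independent vectors with this law. The Gaussian tail function is $Q$.

Let $S=(S_t)_{t\in\mathbb Z}$ be a stationary ergodic process on a standard Borel space, with shift $\sigma$. The energy harvested in slot $t$ is $E_t=\eta(S_t)$. The state $S_t$ may be the arrival itself, or it may include a forecast. The battery has size $B$. An arrival above $B$ has the same effect as an arrival equal to $B$, so we assume $0\le E_t\le B$. Put $\mu=\E[E_t]>0$.

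Each slot contains $N$ real channel uses, so that $Y_t=X_t+Z_t\in\mathbb R^N$. The model of \cite{SNO,SO17} is $N=1$, and $N\to\infty$ is the infinite-bandwidth limit. The input $X_t$ is a function of the message and of $S_1,\dots,S_t$. Its energy $g_t=\|X_t\|^2$ must satisfy
\begin{equation}\label{eq:battery}
g_t\le b_t,\qquad b_{t+1}=\min\{b_t-g_t+E_{t+1},B\},\qquad b_1=B .
\end{equation}
The decoder sees only the outputs. The capacity $C_N$, in nats per slot, is the supremum of the rates achievable with vanishing average error probability.

Unrolling the recursion shows that \eqref{eq:battery} is equivalent to
\begin{equation}\label{eq:interval}
\sum_{t=s}^{u}g_t\le B+\sum_{t=s+1}^{u}E_t\qquad\text{for all }s\le u .
\end{equation}
A \emph{policy} of length $n$ is a sequence of nonnegative functions $g_t(S_1,\dots,S_t)$, $t\le n$, that satisfies \eqref{eq:interval}. It is \emph{restartable} if also $\sum_{t\le u}g_t\le\sum_{t\le u}E_t$ for all $u$. A restartable policy can be run from an empty battery, and hence from any battery level. A \emph{stationary policy} is a sequence $g_t=g_0\circ\sigma^t$, $t\in\mathbb Z$, that satisfies \eqref{eq:interval} almost surely, where $g_0\ge0$ is a function of $(\dots,S_{-1},S_0)$. The throughput $\Theta$ is the optimal long-term average of $\Gamma(g_t)$.

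To vary the SNR, we multiply the arrivals and the battery by $\rho>0$. This is the same as dividing the noise variance by $\rho$. We write $C_N(\rho)$, $\Theta(\rho)$, and so on, for the scaled system. Its policies are exactly the sequences $\rho g$, where $g$ is a policy of the original system.

We also consider the \emph{block i.i.d.} model of \cite{SO17}. Here $S_t=E_t$ is constant on consecutive blocks of $T$ slots, whose boundaries are known to both terminals. The block values $E^{(1)},E^{(2)},\dots$ are i.i.d.\ copies of a random variable $E\in[0,B]$.

\section{Preliminary Discussion}

\subsection{Background}

The low-SNR behavior of the throughput is simple. The greedy policy $g_t=E_t$ and Jensen's inequality give $\E\Gamma(\rho E_t)\le\Theta(\rho)\le\Gamma(\rho\mu)$. Therefore
\begin{equation}\label{eq:thetaslope}
\lim_{\rho\to0}\Theta(\rho)/\rho=\mu/2 .
\end{equation}
Memory plays no role in this limit.

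The capacity will depend on the \emph{Pinsker $\sigma$-field} $\Pi$ of $S$. It consists of the events $A$ for which the binary process $(1_A\circ\sigma^t)_t$ has zero entropy rate. We use the following standard facts, in which inclusions hold up to null sets \cite{RS}, \cite[Ch.~18]{Glasner}.
\begin{itemize}
\item[(P1)] $\Pi$ is a $\sigma$-field. If $V_0$ is finite-valued and $\Pi$-measurable, and $V_t=V_0\circ\sigma^t$, then $H(V_1,\dots,V_n)=o(n)$.
\item[(P2)] If $\xi_0$ is a finite-valued function of $S$, then the remote past of the process $\xi_t=\xi_0\circ\sigma^t$ is contained in $\Pi$. Here the remote past is the intersection, over $k$, of the $\sigma$-fields generated by $(\xi_t)_{t\le-k}$.
\item[(P3)] $\Pi$ is contained in the remote past of $S$.
\end{itemize}
In particular, $\Pi$ is trivial for i.i.d.\ processes and for irreducible, aperiodic, positive recurrent Markov chains.

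\subsection{Preliminary Results}

For a bounded random vector $X$, define
\[
\D(X)=D(P_{X+Z}\,\|\,\phi)=\tfrac12\E\|X\|^2-I(X;X+Z).
\]
This quantity is unchanged by linear isometric embeddings, and is additive over independent components. If $\tilde X$ is an independent copy of $X$, then bounding relative entropy by the R\'enyi divergence of order two gives
\begin{equation}\label{eq:chi}
\D(X)\le\ln\E\, e^{\langle X,\tilde X\rangle}.
\end{equation}
The next three lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:comp}
Let $X,X'$ be bounded random vectors on one probability space, possibly of different dimensions. Let $V_s=(\sqrt s X+Z,\sqrt{1-s}\,X'+Z')$. Then
\begin{equation}\label{eq:interp}
\D(X)-\D(X')=\frac12\int_0^1\E\Big[\|\E[X|V_s]\|^2-\|\E[X'|V_s]\|^2\Big]ds .
\end{equation}
Moreover, $\D(\sqrt\rho X)/\rho$ is nondecreasing in $\rho$, and
\begin{equation}\label{eq:sandwich}
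\tfrac12\|\E X\|^2\le\D(X)\le\tfrac12\E\|\E[X|X+Z]\|^2 .
\end{equation}
\end{lemma}

Thus $\D(X)\le\D(X')$ whenever $\|\E[X|V]\|\le\|\E[X'|V]\|$ for every observation $V$. The interpolation in a doubled space is the device used in \cite{AL} for contractions.

\begin{lemma}\label{lem:trunc}
Let $g_1,\dots,g_n$ satisfy \eqref{eq:interval}, and let $h_1,\dots,h_n\ge0$ be arbitrary requests. Serve the requests from an initially empty battery $\hat b_t$ by spending $\hat g_t=\min\{h_t,\hat b_t\}$. Then
\[
\sum_{t}(h_t-\hat g_t)\le B+\sum_t(h_t-g_t)^+ .
\]
\end{lemma}

\begin{lemma}\label{lem:code}
Let $g$ be a restartable policy of length $n$, and let $U\in[-1,1]^{nN}$ be a random vector independent of $S$. Put $Y_{t,k}=\sqrt{g_t/N}\,U_{t,k}+Z_{t,k}$. Then $C_N\ge I(U;Y)/n$. The same holds in the block i.i.d.\ model when $T$ divides $n$.
\end{lemma}

\section{Main Results}

Write $\sqrt g=(\sqrt{g_1},\dots,\sqrt{g_n})$ for the amplitude sequence of a policy. Define
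\begin{equation}\label{eq:Delta}
\Delta=\limsup_{n\to\infty}\frac{\Delta_n}{n},\qquad \Delta_n=\sup_{g\text{ of length }n}\D(\sqrt g).
\end{equation}
This is a power control problem. It involves neither a message nor an input distribution.

\begin{theorem}\label{thm:wide}
For every stationary ergodic arrival process and all $B$ and $N$,
\begin{equation}\label{eq:wide}
\big(1-\sinh(B/N)\big)\Delta\le C_N\le\Delta .
\end{equation}
In particular, the infinite-bandwidth capacity is $\lim_{N\to\infty}C_N=\Delta$.

Suppose also that $E_t\le\bar E$, and let $\varepsilon>0$. With the same arrivals and a battery of size $(1+\varepsilon)B$, the capacity is at least
\begin{equation}\label{eq:bigB}
\Big(1-\sinh\big((1+\varepsilon^{-1})\bar E/N\big)\Big)\Delta ,
\end{equation}
where $\Delta$ is still computed for battery size $B$.
\end{theorem}

The second statement covers batteries that are large compared with the noise. Taking $\varepsilon=\sqrt{\bar E/N}$ shows that $\Delta$ describes the capacity, up to relative errors $O(\varepsilon)$ in rate and in battery size, whenever the harvested energy per channel use is small. No assumption on the memory is needed.

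At low SNR the relative entropy can be eliminated. Define
\begin{equation}\label{eq:kappa}
\kappa=\sup_{g\text{ stationary}}\E\Big[\big(\E[\sqrt{g_0}\,|\,\Pi]\big)^2\Big].
\end{equation}

\begin{theorem}\label{thm:slope}
For every stationary ergodic arrival process and all $B$ and $N$,
\[
\lim_{\rho\to0}\frac{C_N(\rho)}{\rho}=\inf_{\rho>0}\frac{\Delta(\rho)}{\rho}=\frac\kappa2 .
\]
If $\Pi$ is trivial, then $\kappa=(\sup_g\E\sqrt{g_0})^2$.
\end{theorem}

By \eqref{eq:thetaslope}, the ratio $C_1(\rho)/\Theta(\rho)$ tends to $\kappa/\mu$. The interpretation is that a weak signal lets the receiver learn only those features of the arrivals that have zero entropy rate. The transmitter must use its battery to make its amplitude predictable from those features.

The following evaluations are proved in Appendix~\ref{app:kappa}.

\begin{proposition}\label{prop:kappa}
\begin{enumerate}
\item[(a)] Suppose that $E_t=B$ at the points of a stationary renewal process, and $E_t=0$ otherwise. Let the interarrival time $L$ be aperiodic with finite mean, and let $S_t$ be the age of the renewal process. Then
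\[
\kappa=B\,\frac{\sum_{k\ge1}\Pr(L\ge k)^2}{(\E L)^2}.
\]
In particular, i.i.d.\ recharges with probability $p$ give $\kappa=pB/(2-p)$.
\item[(b)] For all i.i.d.\ arrivals, $\mu/(2-\mu/B)\le\kappa\le\mu$.
\item[(c)] Let $S$ be a finite, irreducible, aperiodic Markov chain with stationary law $\pi$. For a function $\beta$ of the state, put $\gamma_\beta(s)=\eta(s)+\E[\beta(S_{-1})|S_0=s]-\beta(s)$. Define
\[
\bar\kappa=\max\Big\{\Big(\sum_s\pi(s)\sqrt{\gamma_\beta(s)}\Big)^2:\ 0\le\beta\le B,\ \gamma_\beta\ge0\Big\}.
\]
Then $\bar\kappa/(2e)\le\kappa\le\bar\kappa$.
\end{enumerate}
\end{proposition}

For i.i.d.\ arrivals, the receiver's ignorance therefore costs at most $3$~dB at low SNR, and this figure is sharp. The greedy policy, although optimal for \eqref{eq:thetaslope}, can be very poor for capacity. For i.i.d.\ recharges it gives $p^2B$ in \eqref{eq:kappa}, against the optimal $pB/(2-p)$. Part (c) approximates the slope for Markov arrivals by a concave program with one variable per state.

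\subsection{Block i.i.d.\ Arrivals}

Let $N=1$. When $B$ is small, a scalar integral gives the capacity.

\begin{corollary}\label{cor:block}
In the block i.i.d.\ model,
\[
(1-\sinh B)\,\D\big(\sqrt{TE}\big)\le T\,C_1\le\D\big(\sqrt{TE+B}\big).
\]
Hence if $E=\xi/T$ and $B=b/T$, where $b$ and the law of $\xi\in[0,b]$ are fixed, then $TC_1\to\D(\sqrt\xi)$ as $T\to\infty$.
\end{corollary}

For arbitrary parameters, put $G(x)=\Pr(E\ge x)$ and
\[
\mu_s=\E\min\{E,B/T\},\qquad m_\rho=\E\sqrt{\min\{\rho E,1/T\}},\qquad p_\rho(x)=\min\{1,G(x)e^{\rho Tx}\}.
\]
Define
\begin{equation}\label{eq:F}
F(\rho)=\Gamma\big(\rho\mu_s+m_\rho^2\big)+\E\big[p_\rho(E)\,\Gamma(\rho E)\big].
\end{equation}

\begin{theorem}\label{thm:block}
There is a universal constant $K$ such that, for every $T$, $B$, $\rho$ and every distribution of $E$,
\[
K^{-1}F(\rho/K)\le C_1(\rho)\le K\,F(K\rho).
\]
\end{theorem}

Each term of \eqref{eq:F} has a meaning. The power $\mu_s$ can be carried from one block to another. The amplitude $m_\rho$ is useful to a receiver that learns nothing. The weight $p_\rho(x)$ measures how well the receiver notices a block with arrival $x$, by comparing the energy of that block with its rarity.

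For example, let $E=B$ with probability $\delta$ and $E=0$ otherwise. For $B\le1$ we have $\Theta\asymp\delta B$ for every $T$, where $\asymp$ denotes equality up to universal factors. On the other hand, for $\rho B\le 1$,
\[
F(\rho)\asymp\rho\,\delta B\Big(\frac1T+\min\{1,\delta e^{\rho TB}\}\Big).
\]
Take $B\ll\delta\ll1$. The ratio $C_1/\Theta$ decreases like $1/T$ until $T\approx1/\delta$. It stays of order $\delta$ until $T\approx1/B$, and returns to order one when $T$ is of order $B^{-1}\ln(1/\delta)$. Coherence first hurts, by overwhelming the battery as observed in \cite{SO17}. It later helps, by making the bursts visible. In particular, capacity and throughput are not within any universal factor of each other.

Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:upper} the upper bounds. The function $F$ is nondecreasing, and the block i.i.d.\ class is closed under scaling. For Theorem~\ref{thm:block} it therefore suffices to prove that $F(1)=O(C_1(1728))$ and $C_1(1)=O(F(11))$. Throughout, $O(\cdot)$ hides universal constants, and $c$ denotes a positive universal constant that may change from line to line.

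\section{Lower Bound}\label{sec:lower}

\subsection{The Wideband Regime}

\begin{proposition}\label{prop:peak}
If $g$ is a restartable policy of length $n$ with $g_t\le\beta N$, then $C_N\ge(1-\sinh\beta)\D(\sqrt g)/n$. The same holds in the block i.i.d.\ model when $T$ divides $n$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:code} with independent uniform signs $U_\ell$, where $\ell$ runs over the $nN$ channel uses. Then $Y_\ell=\alpha_\ell U_\ell+Z_\ell$, with $0\le\alpha_\ell\le\sqrt\beta$. For fixed $U$, the input is an isometric image of $\sqrt g$. Hence
\[
I(U;Y)=\D(\sqrt g)-D(P_Y\|\phi).
\]
Put $\hat\alpha_\ell=\E[\alpha_\ell|Y^{\ell-1}]$. The chain rule given $U$, the first inequality in \eqref{eq:sandwich}, and Jensen's inequality give
\[
\D(\sqrt g)\ge\frac12\sum_\ell\E\big(\E[\alpha_\ell|U,Y^{\ell-1}]\big)^2\ge\frac12\sum_\ell\E\hat\alpha_\ell^2 .
\]
Given $Y^{\ell-1}$, the sign $U_\ell$ is uniform and independent of $\alpha_\ell$. Let $\alpha,\tilde\alpha$ be independent draws from the conditional law of $\alpha_\ell$. By \eqref{eq:chi},
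\[
D(P_{Y_\ell|Y^{\ell-1}}\|\phi)\le\E\cosh(\alpha\tilde\alpha)-1
\le\frac{\cosh\beta-1}{\beta^2}\,(\E\alpha^2)^2\le\frac{\cosh\beta-1}{\beta}\,\hat\alpha_\ell^2 .
\]
Take expectations and sum over $\ell$. Since $2(\cosh\beta-1)/\beta\le\sinh\beta$, we obtain $D(P_Y\|\phi)\le(\sinh\beta)\,\D(\sqrt g)$.
\end{proof}

The lower bound in Corollary~\ref{cor:block} is the case $n=T$, $g_t=E_t$.

For Theorem~\ref{thm:wide}, let $g$ be any policy of length $n$. Lemma~\ref{lem:trunc} with $h=g$ produces a restartable policy $\hat g\le g$ with $\|\sqrt g-\sqrt{\hat g}\|^2\le\sum_t(g_t-\hat g_t)\le B$. Both amplitude vectors have norm at most $\sqrt{nB}$, so \eqref{eq:interp} gives
\begin{equation}\label{eq:restart}
\D(\sqrt{\hat g})\ge\D(\sqrt g)-B\sqrt n .
\end{equation}
Proposition~\ref{prop:peak} with $\beta=B/N$ now proves the lower bound in \eqref{eq:wide}.

To prove \eqref{eq:bigB}, we spread each expenditure over $k=\lceil\varepsilon B/\bar E\rceil$ slots. Set $\hat g_t=0$ outside $[1,n]$, and define
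\[
g'_t=\frac1k\sum_{j=0}^{k-1}\hat g_{t-j},\qquad 1\le t\le n+k-1 .
\]
A delay of $j$ slots preserves \eqref{eq:interval} if $B$ is replaced by $B+j\bar E$. It also preserves the additional constraint that defines restartability. All these constraints are linear, so $g'$ is restartable for battery size $B+(k-1)\bar E\le(1+\varepsilon)B$. By \eqref{eq:interval},
\[
g'_t\le\frac{B+(k-1)\bar E}{k}\le(1+\varepsilon^{-1})\bar E .
\]
For every observation $V$, Minkowski's inequality gives
\[
\big(\E[\sqrt{g'_t}\,|V]\big)^2\ge\frac1k\sum_{j=0}^{k-1}\big(\E[\sqrt{\hat g_{t-j}}\,|V]\big)^2 .
\]
Summing over $t$ and using Lemma~\ref{lem:comp} yields $\D(\sqrt{g'})\ge\D(\sqrt{\hat g})$. Apply Proposition~\ref{prop:peak} to $g'$, use \eqref{eq:restart}, and let $n\to\infty$. This proves \eqref{eq:bigB}.

\subsection{The Low-SNR Slope}

We show that $\Delta(\rho)\ge\rho\kappa/2$ for every $\rho$. Fix a stationary policy $g$. It may depend on arrivals before time $1$, so we approximate it by $h_t=\E[g_t|S_1,\dots,S_t]$. Stationarity and martingale convergence give $\E|h_t-g_t|\to0$. Lemma~\ref{lem:trunc} then produces policies $\hat g$ with
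\begin{equation}\label{eq:approx}
\frac1n\sum_{t=1}^n\E\big(\sqrt{\hat g_t}-\sqrt{g_t}\big)^2\le\frac1n\sum_{t=1}^n\E|\hat g_t-g_t|\longrightarrow0 .
\end{equation}
Let $V_0$ be finite-valued and $\Pi$-measurable. Put $V=(V_1,\dots,V_n)$ and $W=\sqrt{\rho\hat g}+Z$. By \eqref{eq:sandwich} applied conditionally on $V$, followed by Jensen's inequality,
\[
\D(\sqrt{\rho\hat g})=\E D(P_{W|V}\|\phi)-I(V;W)\ge\frac\rho2\sum_{t=1}^n\E\big(\E[\sqrt{\hat g_t}\,|V_t]\big)^2-H(V).
\]
By (P1) and \eqref{eq:approx}, $\Delta(\rho)\ge\frac\rho2\E(\E[\sqrt{g_0}|V_0])^2$. Take $V_0$ to be finer and finer quantizations of $\E[\sqrt{g_0}|\Pi]$, and then take the supremum over $g$.

\subsection{Block i.i.d.\ Arrivals}

We first record three bounds for the scalar channel $Y=AU+Z$, where $A\ge0$ is independent of $U$.

If $U$ is symmetric and $\Pr(U=0)=0$, Pinsker's inequality and the Cauchy--Schwarz inequality give, for every bounded $f$,
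\[
I(U;Y)\ge\tfrac12\E\big(\E[\operatorname{sgn}U|Y]\big)^2\ge\frac{(\E[f(Y)\operatorname{sgn}U])^2}{2\,\E f(Y)^2}.
\]
For $U$ uniform on $[-1,1]$ and $f=\operatorname{sgn}$, the correlation is $\E[1-2Q(A|U|)]$. Therefore
\begin{equation}\label{eq:s1}
I(U;Y)\ge c\,(\E\min\{A,1\})^2 .
\end{equation}
For the same $U$, the entropy power inequality gives
\begin{equation}\label{eq:s2}
I(U;Y|A)\ge\E\Gamma\big(2A^2/(\pi e)\big)\ge\E\Gamma(A^2/5).
\end{equation}
Finally, let $U$ be a uniform sign, and let $A=\alpha\ge1$ with probability $\delta$ and $A=0$ otherwise. Take $f(y)=\operatorname{sgn}(y)1\{|y|>\alpha\}$. The correlation is $\delta(\frac12-Q(2\alpha))\ge\delta/3$, and $\E f^2\le\delta+e^{-\alpha^2/2}$. Hence
\begin{equation}\label{eq:s3}
I(U;Y)\ge c\min\{\delta,\ \delta^2e^{\alpha^2/2}\}.
\end{equation}

We now bound the parts of $F(1)$ separately, each time using Lemma~\ref{lem:code}. When the $U_t$ are independent, we also use $I(U;Y)\ge\sum_tI(U_t;Y_t)$. Write $a=\sqrt{TE}$.

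\emph{1) Stored energy.} Let $k=\lceil B/(T\mu_s)\rceil$. Since $T\mu_s\le B$, we have $k\le2B/(T\mu_s)$. Stay silent for $k$ blocks. The sum $\Sigma=\sum_{i\le k}\min\{TE^{(i)},B\}$ has mean at least $B$ and variance at most $B\,\E\Sigma\le(\E\Sigma)^2$. By the Paley--Zygmund inequality, $\Pr(\Sigma\ge B/2)\ge1/8$.

On this event the battery holds at least $B/2$. Transmit for the next $kT$ slots with peak power $P=B/(2kT)\ge\mu_s/4$ and independent uniform $U_t$. Off the event, stay silent. By \eqref{eq:s1} and \eqref{eq:s2}, each of these slots has
\[
I(U_t;Y_t)\ge\max\big\{c\min\{P,1\},\ \tfrac18\Gamma(P/5)-\ln2\big\}.
\]
The right side is at least a universal multiple of $\Gamma(P)$. Thus $\Gamma(\mu_s)=O(C_1(1))$.

\emph{2) Mean amplitude.} The greedy policy and \eqref{eq:s1} give $m_1^2=O(C_1(1))$. Together with step 1, this controls the first term of $F(1)$.

It also controls the part of the second term where $a<1$. There $p_1(E)\le e\,G(E)$ and $\Gamma(E)\le a^2/(2T)$. With $\tilde a$ an independent copy of $a$,
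\[
\E[a^2G(E);\,a<1]=\E[a^2;\,a<1,\ \tilde a\ge a]\le(\E\min\{a,1\})^2=Tm_1^2 .
\]

For $a\ge1$, divide the range into levels $[x_j,2x_j)$, where $x_j=2^j$ and $j\ge0$. Put $G_j=\Pr(a\ge x_j)$. Call level $j$ \emph{strong} if $G_j\ge e^{-8x_j^2}$, and \emph{weak} otherwise.

\emph{3) Weak levels.} Level $j$ contributes at most
\[
G_j\cdot G_je^{4x_j^2}\cdot\frac{2x_j^2}{T}=2x_j^2e^{-4x_j^2}\cdot\frac{G_j^2e^{8x_j^2}}{T}
\]
to $\E[p_1(E)\Gamma(E)]$. In the system with $\rho=16$, transmit only in blocks with $a\ge x_j$, repeating one sign over the block with total energy $16x_j^2$. If $j$ is weak, \eqref{eq:s3} with $\alpha=4x_j$ gives $TC_1(16)\ge c\,G_j^2e^{8x_j^2}$. Since $\sum_jx_j^2e^{-4x_j^2}<\infty$, all weak levels together contribute $O(C_1(16))$.

\emph{4) Strong levels.} If $T=1$, the whole second term of $F(1)$ is at most $\Gamma(\E E)=\Gamma(\mu_s)$, and we are done. So let $T\ge2$. Let $\hat a$ be the largest $x_j\le a$ with $j$ strong, and put $\hat a=0$ if there is none. The strong levels contribute at most $4\E\Gamma(\hat a^2/T)$.

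Take $\rho=1728$, and use peak power $\rho\hat a^2/T$ throughout the block. Set $U_t=1$ in the first $\lfloor T/2\rfloor$ slots, and take independent uniform $U_t$ in the others. The first slots yield a pilot $W=\lambda\hat a+Z$ with $\lambda^2\ge\rho/3$.

For a strong $j$, either $\hat a\ge x_j$ or $\hat a\le x_j/2$. The midpoint test between these cases errs with probability at most $Q(\lambda x_j/4)\le\frac12e^{-18x_j^2}$. The binary entropy of $\epsilon$ is at most $2\sqrt\epsilon$. Fano's inequality, applied to each indicator $1\{\hat a\ge x_j\}$, therefore gives
\[
H(\hat a|W)\le\sum_{j\text{ strong}}2e^{-9x_j^2}\le\sum_{j\text{ strong}}2G_je^{-x_j^2}\le\Pr(\hat a>0).
\]
By \eqref{eq:s2},
\[
I(U;Y)\ge I(U;Y|\hat a)-H(\hat a|W)\ge\frac T2\,\E\Gamma\Big(\frac{\rho\hat a^2}{5T}\Big)-\Pr(\hat a>0).
\]
When $\hat a>0$, concavity gives $\frac T2\Gamma(\rho\hat a^2/(5T))\ge\Gamma(\rho/10)>2$. The subtracted term is thus at most half of the first one, and $C_1(1728)\ge\frac14\E\Gamma(\hat a^2/T)$.

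The four steps give $F(1)=O(C_1(1728))$.

\section{Upper Bound}\label{sec:upper}

\subsection{The Wideband Regime}

Consider a code of length $n$ with uniform message $M$. Let $X(m)$ be the input when $M=m$. It is still random, because it depends on $S$. We have
\begin{equation}\label{eq:golden}
I(M;Y)\le\E D(P_{Y|M}\|\phi)\le\max_m\D(X(m)).
\end{equation}
For each $m$, the energies $g_t=\|X_t(m)\|^2$ form a policy. Also $\|\E[X_t(m)|V]\|\le\E[\sqrt{g_t}|V]$ for every observation $V$. Lemma~\ref{lem:comp} gives $\D(X(m))\le\D(\sqrt g)\le\Delta_n$. Fano's inequality now gives $C_N\le\Delta$, which completes the proof of Theorem~\ref{thm:wide}.

In the block i.i.d.\ model, \eqref{eq:interval} bounds the energy spent in block $i$ by $TE^{(i)}+B$. The same comparison bounds $\D(X(m))$ by $\D$ of the vector $(\sqrt{TE^{(i)}+B})_i$, whose entries are independent. This proves the upper bound in Corollary~\ref{cor:block}. The limit stated there follows because $\D(\sqrt{\xi+b/T})\to\D(\sqrt\xi)$ by \eqref{eq:interp}.

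\subsection{The Low-SNR Slope}

By Lemma~\ref{lem:comp}, $\Delta(\rho)/\rho$ is nondecreasing. Let $\ell$ be its limit as $\rho\to0$. By \eqref{eq:wide}, $C_N(\rho)/\rho\to\ell$, and we have already shown that $\ell\ge\kappa/2$. It remains to prove $2\ell\le\kappa$.

Choose a sequence of triples $(\rho,n,g)$, with $\rho\to0$, $n\to\infty$ and $g$ a policy of length $n$, such that $\D(\sqrt{\rho g})/(n\rho)\to\ell$. We suppress the index of the sequence. Put
\[
W=\sqrt{\rho g}+Z,\qquad w_t=\E[\sqrt{g_t}\,|W],\qquad v_t=\E[w_t^2|S].
\]
Then $0\le w_t^2\le B$ and
\begin{equation}\label{eq:smallI}
I(W;S)\le n\rho B/2 .
\end{equation}
Shift each slot back to time zero, and average:
\[
\bar g=\frac1n\sum_{t=1}^ng_t\circ\sigma^{-t},\qquad\bar v=\frac1n\sum_{t=1}^nv_t\circ\sigma^{-t}.
\]
These functions take values in $[0,B]$. Along a subsequence they converge weakly in $L^2$, to limits $g^*$ and $v^*$. By \eqref{eq:sandwich},
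\begin{equation}\label{eq:ell}
2\ell\le\lim\E\bar v=\E v^* .
\end{equation}

\emph{Step 1: $\E v^*\le\E\sqrt{g^*v^*}$.} Since $g_t$ is a function of $S$,
\[
\E v_t=\E w_t^2=\E[w_t\sqrt{g_t}]=\E\big[\sqrt{g_t}\,\E[w_t|S]\big]\le\E\sqrt{g_tv_t}.
\]
Stationarity and the Cauchy--Schwarz inequality give $\E\bar v\le\E\sqrt{\bar g\bar v}$. On pairs of $[0,B]$-valued functions, the functional $(x,y)\mapsto\E\sqrt{xy}$ is concave and norm continuous. It is therefore weakly upper semicontinuous, and the inequality passes to the limit.

\emph{Step 2: $g^*$ defines a stationary policy.} Each $\bar g$ is a function of $(\dots,S_{-1},S_0)$, and hence so is $g^*$. Fix $s\le u$, and set $g_t=0$ outside $[1,n]$. Then
\[
\sum_{j=s}^u\bar g\circ\sigma^j=\frac1n\sum_{\tau\in\mathbb Z}\Big(\sum_{j=s}^ug_{\tau+j}\Big)\circ\sigma^{-\tau}
\le\frac{n+u-s}{n}\Big(B+\sum_{j=s+1}^uE_j\Big).
\]
Indeed, at most $n+u-s$ values of $\tau$ contribute, and \eqref{eq:interval} applies to each of them. Taking weak limits gives \eqref{eq:interval} for the sequence $g^*\circ\sigma^t$.

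\emph{Step 3: $v^*$ is $\Pi$-measurable.} Suppose that $|d|\le d_{\max}$ and that $d_t=d\circ\sigma^t$ is a martingale difference sequence, where $d$ is a function of $S$. Put $R=\sum_{t=1}^nw_t^2d_t$, so that $\E[\bar vd]=\E R/n$. Under the product law $P_W\times P_S$, conditioning on $W$ and applying Hoeffding's lemma successively gives
\[
\E_{P_W\times P_S}\,e^{\lambda R}\le\exp(n\lambda^2B^2d_{\max}^2/2)\qquad\text{for all }\lambda\in\mathbb R .
\]
The variational formula for relative entropy then gives $\lambda\E R\le I(W;S)+n\lambda^2B^2d_{\max}^2/2$ under the true law. Optimizing $\lambda$ and using \eqref{eq:smallI}, we get
\[
|\E[\bar vd]|\le Bd_{\max}\sqrt{\rho B}\longrightarrow0 .
\]
Thus $\E[v^*d]=0$ for every such $d$.

Now let $f\in L^2$ be a function of $S$ with $\E[f|\Pi]=0$, and let $\epsilon>0$. Choose a finite-valued $\xi_0$ with $\|f-\xi_0\|_2\le\epsilon$. Then $\|\E[\xi_0|\Pi]\|_2\le\epsilon$. Let $\mathcal G_j$ be generated by $(\xi_0\circ\sigma^t)_{t\le j}$. By (P2) and reverse martingale convergence, $\|\E[\xi_0|\mathcal G_{-k}]\|_2\le2\epsilon$ for some $k$. Write
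\[
\xi_0=\E[\xi_0|\mathcal G_{-k}]+\sum_{j=-k+1}^{0}\big(\E[\xi_0|\mathcal G_j]-\E[\xi_0|\mathcal G_{j-1}]\big).
\]
The shifts of each summand form a bounded martingale difference sequence, so each summand is orthogonal to $v^*$. Hence $|\E[v^*f]|\le3\epsilon B$. Since $\epsilon$ is arbitrary, $v^*$ is orthogonal to every such $f$. It is therefore $\Pi$-measurable.

Combining the three steps,
\[
\E v^*\le\E\big[\sqrt{v^*}\;\E[\sqrt{g^*}\,|\Pi]\big]\le\sqrt{\kappa\,\E v^*}.
\]
Thus $\E v^*\le\kappa$, and \eqref{eq:ell} completes the proof of Theorem~\ref{thm:slope}.

\subsection{Block i.i.d.\ Arrivals}

Consider a code over $n$ blocks. In this subsection $X_i\in\mathbb R^T$ is the input in block $i$. Split it as $X_i=X_i'+X_i''$, where $X_i'$ is the projection of $X_i$ onto the ball of radius $\sqrt{TE^{(i)}}$. Give the receiver the two outputs
\[
Y'=\sqrt2X'+Z',\qquad Y''=\sqrt2X''+Z'' .
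\]
It can simulate the original output as $(Y'+Y'')/\sqrt2$. Hence $I(M;Y)\le I(M;Y')+I(M;Y''|Y')$.

\emph{1) Energy carried between blocks.} Let $r_i$ be the energy left at the end of block $i$, with $r_0=B$. Since $r_i\le r_{i-1}+TE^{(i)}-\|X_i\|^2$,
\[
\|X_i''\|^2\le(\|X_i\|^2-TE^{(i)})^+\le(r_{i-1}-r_i)^+,\qquad(r_i-r_{i-1})^+\le\min\{TE^{(i)},B\}.
\]
The total decrease of $r_i$ is at most $B$ plus its total increase. Thus $\E\|X''\|^2\le B+nT\mu_s$, and
\begin{equation}\label{eq:carried}
I(M;Y''|Y')\le h(Y'')-h(Z'')\le nT\,\Gamma\Big(2\mu_s+\frac{2B}{nT}\Big).
\end{equation}

\emph{2) Arrivals that the receiver can notice.} Let
\[
\mathcal L=\{x:\ Tx\ge1,\ G(x)e^{11Tx}\ge1\}.
\]
Put $J_i=E^{(i)}$ if $E^{(i)}\in\mathcal L$, and $J_i=*$ otherwise. Let $V_i=(M,E^{(1)},\dots,E^{(i-1)})$. Given $(V_i,J_i)$, the output $Y_i'$ is independent of the earlier outputs and of the other $J_k$. Since $M$ is independent of $J^n$,
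\begin{equation}\label{eq:single}
I(M;Y')\le I(M;Y'|J^n)\le\sum_{i=1}^nI(V_i;Y_i'|J_i).
\end{equation}
Given $J_i=x\in\mathcal L$, the mutual information is at most $T\Gamma(2x)$, and $p_{11}(x)=1$. These values of $J_i$ therefore contribute at most $TF(11)$ to each summand.

\emph{3) The remaining arrivals.} Let $q=\Pr(E\notin\mathcal L)$, and assume $q>0$. Let $\tilde E$ be an independent copy of $E$, and put $a=\sqrt{TE}$ and $\tilde a=\sqrt{T\tilde E}$. The variable $V_i$ is independent of $E^{(i)}$, and $\|X_i'\|\le\sqrt{TE^{(i)}}$. Applying \eqref{eq:chi} for each value of $V_i$ shows that $J_i=*$ contributes at most
\[
q\ln(1+\Lambda/q^2),\qquad\text{where }\Lambda=\E\big[e^{2a\tilde a}-1;\ E\notin\mathcal L,\ \tilde E\notin\mathcal L\big].
\]
If $q\ge\frac12$, this is at most $2\Lambda$. If $q<\frac12$, then $\Pr(a\ge1)>\frac12$, so $Tm_1^2\ge\frac14$. In that case $\ln(1+z)\le\sqrt z$ bounds the contribution by $\sqrt\Lambda\le\Lambda+4Tm_1^2$.

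To bound $\Lambda$, use $e^{2a\tilde a}-1\le2a\tilde a\,e^{a^2+\tilde a^2}$ and separate $a<1$ from $a\ge1$. This gives
\[
\Lambda\le4e^2Tm_1^2+4\Big(\sum_{j\ge1}\delta_j(j+1)e^{(j+1)^2}\Big)^2,
\]
where $\delta_j$ is the probability of the event $\mathcal A_j=\{j\le a<j+1,\ E\notin\mathcal L\}$. By symmetry between $E$ and $\tilde E$, we have $\delta_j^2\le2\E[G(E);\mathcal A_j]$. Also $2^j(j+1)^2e^{2(j+1)^2}\le e^{11j^2}$ for $j\ge1$. The Cauchy--Schwarz inequality with weights $2^{-j}$ therefore gives
\[
\Big(\sum_{j\ge1}\delta_j(j+1)e^{(j+1)^2}\Big)^2\le\sum_{j\ge1}e^{11j^2}\delta_j^2\le2\,\E[p_{11}(E);\ a\ge1,\ E\notin\mathcal L].
\]
When $a\ge1$, concavity gives $T\Gamma(11E)\ge\Gamma(11)>1$. The last expression is thus at most $2TF(11)$. Finally, $m_1^2\le1$, so $m_1^2\le3\Gamma(m_1^2)\le3F(11)$.

Each summand in \eqref{eq:single} is therefore $O(TF(11))$. Together with \eqref{eq:carried} and Fano's inequality, this gives $C_1(1)=O(F(11))$ and completes the proof of Theorem~\ref{thm:block}.

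\section{Conclusion}

We determined the infinite-bandwidth capacity and the low-SNR slope of the finite-battery Gaussian channel for all stationary ergodic arrivals. Power control remains the key to capacity in these regimes, but its objective changes: the transmitter should maximize the amplitude that the receiver can estimate. For block i.i.d.\ arrivals, this led to an explicit approximation at every SNR and to a nonmonotone dependence on the coherence time.

These results have limits. The quantity $\Delta$ is in general a limit of finite-horizon optimizations, and the constant in Theorem~\ref{thm:block} is large. We do not have a multiplicative approximation for general memory when the harvested energy per channel use is not small.

\appendices

\section{Proofs of the Preliminary Results}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $V=(\sqrt sX+Z,\sqrt{s'}X'+Z')$ and
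\[
f(s,s')=\D\big((\sqrt sX,\sqrt{s'}X')\big)=\tfrac s2\E\|X\|^2+\tfrac{s'}2\E\|X'\|^2-I(X,X';V).
\]
The I-MMSE relation \cite{GSV} states that $\frac{d}{ds}I(X;\sqrt sX+Z)=\frac12\E\|X-\E[X|\sqrt sX+Z]\|^2$ whenever $\E\|X\|^2<\infty$. Apply it conditionally on the second component of $V$. This gives $\partial_sf=\frac12\E\|\E[X|V]\|^2$, and symmetrically $\partial_{s'}f=\frac12\E\|\E[X'|V]\|^2$. Both derivatives are continuous because the inputs are bounded. Integrating along $s+s'=1$ proves \eqref{eq:interp}.

Taking $s'=0$ gives
\[
\D(\sqrt\rho X)=\frac12\int_0^\rho\E\|\E[X|\sqrt sX+Z]\|^2\,ds .
\]
The integrand is nondecreasing, because a lower-SNR observation is a degraded version of a higher-SNR one. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $b_t$ be the battery level \eqref{eq:battery} under $g$, and put $d_t=(b_t-\hat b_t)^+$. The recharge map is nondecreasing and $1$-Lipschitz, so $d_{t+1}\le(b_t-g_t-\hat b_t+\hat g_t)^+$. We claim that
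\[
d_{t+1}+h_t-\hat g_t\le d_t+(h_t-g_t)^+ .
\]
This is immediate if $\hat g_t=h_t$. Otherwise $\hat g_t=\hat b_t$ and $d_{t+1}\le b_t-g_t$, so the left side is at most $(b_t-\hat b_t)+(h_t-g_t)$. Sum over $t$ and use $d_1\le B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Call $n$ consecutive slots a frame, and restart $g$ in each frame. This is feasible for every value of $U$. In the block i.i.d.\ model the frames form a memoryless channel, and the usual coding theorem applies.

In the ergodic case, $\sigma^n$ need not be ergodic, so we vary the alignment of the frames. Transmit $n$ groups of $k$ frames, with one idle slot after each group. Draw the codewords with i.i.d.\ frames distributed as $U$. Let $\iota(u,y)=\ln(p(y|u)/p(y))$ be the information density of one frame, and put $I=I(U;Y)$. Decode to the unique codeword whose sum of $\iota$ over the $nk$ frames exceeds $nk(I-\epsilon)$.

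A wrong codeword is independent of the output, and the exponential of its sum has conditional mean one. By Markov's inequality, it passes the test with probability at most $e^{-nk(I-\epsilon)}$.

For the true codeword, the terms are independent given $S$. Their conditional variances are uniformly bounded, since $|\iota(u,y)|$ grows at most linearly in $\|y\|$. Their conditional means are shifts of a bounded function $f(S)$ with $\E f=I$. Let $f^*$ be the conditional expectation of $f$ given the $\sigma^n$-invariant events. By the mean ergodic theorem, the average over group $r\in\{0,\dots,n-1\}$ converges in probability to $f^*\circ\sigma^r$ as $k\to\infty$. The function $\frac1n\sum_rf^*\circ\sigma^r$ is $\sigma$-invariant, and so equals $I$ almost surely. The true codeword therefore passes with probability tending to one. Every rate below $I/n$ is achievable.
\end{proof}

\section{Proof of Proposition~\ref{prop:kappa}}\label{app:kappa}

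In all three cases $\Pi$ is trivial by (P3), so $\kappa=(\sup_g\E\sqrt{g_0})^2$.

\emph{(a)} Let the age be $1$ in a recharge slot, and let $\pi_k=\Pr(L\ge k)/\E L$ be its stationary law. For a stationary policy and $\pi_k>0$, put $\gamma_k=\E[g_0|S_0=k]$. The energy spent at age $k$ is a function of $k$ and of the history before the last recharge. That history is independent of the length of the current cycle. Hence \eqref{eq:interval} implies $\sum_k\gamma_k\le B$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\E\sqrt{g_0}\le\sum_k\pi_k\sqrt{\gamma_k}\le\Big(B\sum_k\pi_k^2\Big)^{1/2}.
\]
Spending $B\pi_k^2/\sum_j\pi_j^2$ at age $k$ is feasible and gives equality. For geometric $L$, $\sum_k\pi_k^2=p/(2-p)$.

\emph{(b)} By \eqref{eq:interval} and stationarity, $\kappa\le\sup_g\E g_0\le\mu$. For the lower bound we adapt the fixed fraction argument of \cite{SO16}; see also \cite{ABU,YC} for other rewards. Let $q=\mu/B$, $\theta=1-(1-q)^2$, and $g_t=\theta b_t$. The battery recursion is a contraction, so it has a stationary solution that depends only on the past. Concavity in $E_{t+1}\in[0,B]$ gives
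\[
\sqrt{b_{t+1}}\ge\Big(1-\frac{E_{t+1}}B\Big)(1-q)\sqrt{b_t}+\frac{E_{t+1}}B\sqrt B .
\]
Taking expectations and using independence, $\E\sqrt{b_0}\ge q\sqrt B/\theta$. Thus $\kappa\ge q^2B/\theta=\mu/(2-q)$.

\emph{(c)} Scale so that $B=1$. The upper bound replaces the battery by its conditional mean, as the converse of \cite{SO17} does for blocks. Given a stationary policy, define
\[
b_t=\inf_{s\le t}\Big(1+\sum_{j=s+1}^tE_j-\sum_{j=s}^{t-1}g_j\Big),\qquad r_t=b_t-g_t\in[0,1].
\]
Then $g_0+r_0\le r_{-1}+E_0$. Put $\beta(s)=\E[r_0|S_0=s]$. The Markov property gives $0\le\E[g_0|S_0=s]\le\gamma_\beta(s)$, and Jensen's inequality gives $\kappa\le\bar\kappa$.

Conversely, fix a feasible $\beta$. Write $\gamma=\gamma_\beta$ and $\alpha=\gamma+\beta$, and note that $\alpha\le2$. Use the policy
\[
g_t=\big(1-e^{-\gamma(S_t)/2}\big)b_t ,
\]
started with a full battery at time $-k$. We claim that, for all $t\ge-k$,
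\begin{equation}\label{eq:inv}
\E[\ln(1/b_t)\,|\,S_t=s]\le1-\alpha(s)/2 .
\end{equation}
This holds at the start. If it holds at time $t$, then $r_t=e^{-\gamma(S_t)/2}b_t$ satisfies $\E[\ln(1/r_t)|S_t=s']\le1-\beta(s')/2$. By the inequality of arithmetic and geometric means,
\[
b_{t+1}\ge(1-E_{t+1})r_t+E_{t+1}\ge r_t^{1-E_{t+1}} .
\]
The Markov property and $\beta\le1$ therefore give
\[
\E[\ln(1/b_{t+1})\,|\,S_t=s',S_{t+1}=s]\le(1-\eta(s))\Big(1-\frac{\beta(s')}2\Big)\le1-\frac{\eta(s)+\beta(s')}2 .
\]
Averaging over $s'$ given $S_{t+1}=s$ proves \eqref{eq:inv} at time $t+1$.

As $k\to\infty$, the battery levels decrease to a stationary solution of the recursion. By monotone convergence it still satisfies \eqref{eq:inv}. Use $1-e^{-x}\ge xe^{-x/2}$ and $\alpha\ge\gamma$. Whenever $\gamma(s)>0$, we get
\[
\E[\ln g_0|S_0=s]\ge\ln\frac{\gamma(s)}2-\frac{\gamma(s)}4-1+\frac{\alpha(s)}2\ge\ln\frac{\gamma(s)}{2e}.
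\]
Jensen's inequality gives $\E[\sqrt{g_0}|S_0=s]\ge\sqrt{\gamma(s)/(2e)}$, and hence $\kappa\ge\bar\kappa/(2e)$. \qed

\end{document}
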